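\documentclass{amsart}

\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{de}{Definition}[section]
\newtheorem{lem}[de]{Lemma}
\newtheorem{prop}[de]{Proposition}
\newtheorem{thm}[de]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[de]{Remark}

\newcommand{\dfn}[1]{\textbf{#1}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ho}{Ho}
\newcommand{\Diff}{{\mathfrak{D}\mathrm{iff}}}
\newcommand{\sSet}{{\mathfrak{s}\mathrm{Set}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Kih}{\mathrm{Kih}}
\newcommand{\eps}{\epsilon}

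\title{Subdivision and the homotopy theory of diffeological spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christensen and Wu showed that the smooth singular simplicial set $S^D(X)$ of a diffeological space $X$ computes the smooth homotopy groups of $X$ when it is a Kan complex, and they conjectured that $S^D$ transfers the model structure of simplicial sets to diffeological spaces. The Kan condition often fails, and Pavlov disproved the conjecture. We show that one barycentric subdivision removes both difficulties. The simplicial set $\Ex S^D(X)$ is a Kan complex for every $X$, and transfer along $\Ex S^D$ gives a proper model structure in which every object is fibrant, every smooth manifold is cofibrant and every diffeological bundle is a fibration. Our method also shows that smooth manifolds are cofibrant in Kihara's model structure, which answers a question of Pavlov. We then prove that no model structure on diffeological spaces with the smooth weak equivalences is cartesian, however the fibrations are chosen. Finally, we show that the original definitions satisfy the factorization and lifting axioms on the fibrant spaces, whose homotopy category is that of simplicial sets, and that factorization fails on the cofibrant spaces.
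\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Quotients, singular subsets and function spaces of smooth manifolds are rarely manifolds, but all of them are diffeological spaces. The category $\Diff$ of diffeological spaces has all limits and colimits and is cartesian closed, so it is a natural place in which to do homotopy theory with smooth maps. The book~\cite{I} is the standard reference for the subject.

Christensen and Wu~\cite{CW} proposed to organize this homotopy theory around the simplicial set $S^D(X)$ of smooth maps from the affine simplices $\A^n$ to $X$. Their main comparison theorem~\cite[Theorem~4.11]{CW} says that if $S^D(X)$ is a Kan complex, then its simplicial homotopy groups are the smooth homotopy groups of $X$. The hypothesis holds for manifolds and for diffeological groups, but it fails already for the half-line. They defined weak equivalences and fibrations by applying $S^D$. They conjectured that this makes $\Diff$ a model category, that the homotopy groups agree for all $X$, that manifolds are cofibrant, and that the space of maps from a cofibrant object to a fibrant object is fibrant.

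Much has been learned since. Berwick-Evans, Boavida de Brito and Pavlov~\cite{BBP} and Kihara~\cite{K3} proved that the smooth homotopy groups of any $X$ are the homotopy groups of a fibrant replacement of $S^D(X)$. The first of these papers uses a weak form of the Kan condition, in which horns are filled up to homotopy. Kihara~\cite{K1} constructed a model structure on $\Diff$ with the same weak equivalences, using a new diffeology on the compact simplices. In~\cite{K2} he showed that it is Quillen equivalent to simplicial sets, that manifolds have the smooth homotopy type of cofibrant objects, and that its natural enrichment does not make it a simplicial model category. Haraguchi and Shimakawa~\cite{HS} gave another construction of a model structure. Pavlov~\cite{P} proved that the model structure conjectured in~\cite{CW} does not exist. He also proved that on the larger category of all sheaves the same definitions do give a model structure, which is cartesian and in which manifolds are cofibrant. He asked whether manifolds are cofibrant in Kihara's model structure.

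In this paper we determine how far the original program can be carried out inside $\Diff$. Let $\Ex$ be Kan's right adjoint to barycentric subdivision~\cite{Ka}. For a general simplicial set, one has to apply $\Ex$ infinitely often to reach a Kan complex. Our first result, Theorem~\ref{kan}, is that \emph{$\Ex S^D(X)$ is a Kan complex for every diffeological space $X$}. Thus the hypothesis of the comparison theorem holds automatically after one subdivision, which is the least possible number.

The same subdivision repairs the conjectured model structure. We call a smooth map a fibration when $\Ex S^D$ takes it to a Kan fibration, and we keep the weak equivalences. Theorem~\ref{model} says that \emph{this is a proper combinatorial model structure, Quillen equivalent to simplicial sets}. Every object is fibrant, every fibration in the sense of~\cite{CW} is a fibration, and so is every diffeological bundle, with no condition on the fiber. Every smooth manifold is cofibrant (Theorem~\ref{mfd}). The proof of this can be adapted to Kihara's model structure, and so answers Pavlov's question (Theorem~\ref{mfdKih}).

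Since $\Diff$ is cartesian closed, the property one would most like to add is the pushout-product axiom. Our second main result, Theorem~\ref{nocart}, is that \emph{no model structure on $\Diff$ with the smooth weak equivalences is cartesian}. Pavlov's theorem excludes one choice of fibrations, while this theorem concerns every choice. It shows that his passage to sheaves cannot be replaced by a different model structure on $\Diff$.

Two ideas in the construction come from elsewhere. Composing a nerve functor with $\Ex$ in order to make a transfer possible is Thomason's method for small categories~\cite{T}, where two subdivisions are used. Obtaining a model structure on $\Diff$ from simplices that deformation retract onto their horns is Kihara's method~\cite{K1}. Our observation is that the subdivided affine simplices already have this property.

\medskip

The paper is arranged as follows.

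Section~\ref{se:background} fixes terminology and states the earlier results that we use.

In Section~\ref{se:kan}, we study the diffeological realization of a simplicial complex near a full subcomplex. We deduce that subdivided horns are smooth deformation retracts (Proposition~\ref{sdr}), and hence that $\Ex S^D(X)$ is a Kan complex.

In Section~\ref{se:model}, we construct the model structure, prove the two cofibrancy theorems for manifolds, and show that diffeological bundles are fibrations (Proposition~\ref{bundle}).

In Section~\ref{se:cart}, we prove that there is no cartesian model structure. This section is independent of the two before it.

In Section~\ref{se:original}, we return to the definitions of~\cite{CW}. On the full subcategory of fibrant spaces they satisfy the factorization and lifting axioms, and $S^D$ is an equivalence of homotopy categories (Theorem~\ref{fibrant}). On the other hand, factorization fails for a map between two cofibrant spaces (Theorem~\ref{cofibrant}), so the definitions do not give even a left semi-model structure.

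\medskip

Throughout, a smooth manifold is Hausdorff and second countable, has finite dimension, and has no boundary.

\section{Background on diffeological spaces and simplicial sets}\label{se:background}

In this section we collect the definitions and results that we need. More detail can be found in~\cite{CW,I} for diffeological spaces, and in~\cite{GJ,Hi,Ho} for simplicial sets and model categories.

A \dfn{diffeological space} is a set $X$ with a collection of maps from open subsets of Euclidean spaces to $X$, called \dfn{plots}. The collection must contain the constant maps, be closed under precomposition with smooth maps, and contain every map that is locally a plot. A map is \dfn{smooth} if it takes plots to plots. A subset is \dfn{$D$-open} if its preimage under each plot is open, and smoothness can be checked on a $D$-open cover. An \dfn{embedding} is a diffeomorphism onto a subset with the sub-diffeology.

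The category $\Diff$ is locally presentable and cartesian closed~\cite[Section~2]{CW}. A colimit is formed on the underlying sets, and its plots are the maps that locally lift to a plot of one of the spaces in the diagram.

Smooth homotopies may be parametrized by $\R$ or by $[0,1]$, and they can be made stationary and concatenated using cut-off functions. We say that $A \subseteq B$ is a \dfn{smooth deformation retract} if $\id_B$ is smoothly homotopic, relative to $A$, to a smooth retraction $B \to A$. Such inclusions are preserved by pushouts, since $- \times [0,1]$ preserves colimits. The \dfn{smooth homotopy group} $\pi_n^D(X,x)$ can be described as the set of pointed smooth homotopy classes of pointed smooth maps $S^n \to X$~\cite[Theorem~3.2]{CW}.

Let $\A^n = \{x \in \R^{n+1} \mid \sum x_i = 1\}$. The cosimplicial object $\A^\bullet$ determines an adjoint pair $|-|_D : \sSet \rightleftarrows \Diff : S^D$, with $S^D_n(X) = C^\infty(\A^n,X)$.

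\begin{de}[{\cite[Definition~4.8]{CW}}]\label{CWdef}
A smooth map $f$ is a \dfn{weak equivalence} if $S^D(f)$ is one, and is an \dfn{$S^D$-fibration} if $S^D(f)$ is a Kan fibration. It is an \dfn{$S^D$-cofibration} if it has the left lifting property with respect to the $S^D$-fibrations that are weak equivalences.
\end{de}

We add the prefix $S^D$ in order to keep the plain terms for Section~\ref{se:model}. The terms \dfn{$S^D$-fibrant}, \dfn{$S^D$-cofibrant} and \dfn{trivial} have their usual meanings. We write $\cW$ for the class of weak equivalences. It contains the smooth homotopy equivalences, by~\cite[Lemma~4.10]{CW}.

\begin{thm}\label{known}\
\begin{enumerate}
\item \textup{(\cite{BBP}, \cite[Corollary~1.2]{K3})} For each pointed diffeological space $(X,x)$ and each $n \geq 0$, there is a natural isomorphism between $\pi_n^D(X,x)$ and the $n^{th}$ homotopy group of a fibrant replacement of $S^D(X)$. Hence a smooth map is a weak equivalence if and only if it is bijective on $\pi_0^D$ and on all $\pi_n^D$ at all basepoints.
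\item \textup{(\cite[Theorem~1.5]{K2} with \cite[Theorem~1.1]{K3}, or \cite[Theorem~1.1]{P})} The functor $S^D$ induces an equivalence $\Diff[\cW^{-1}] \to \Ho(\sSet)$.
\end{enumerate}
\end{thm}

The formula for $S^D$ makes sense for presheaves on Euclidean spaces, and Pavlov~\cite[Proposition~4.1]{P} shows that it takes the map from a presheaf to its sheafification to a weak equivalence. We use this for a union of subpresheaves, in the following form.

\begin{prop}\label{union}
Let $\{X_i \to X\}$ be a family of smooth injections such that every plot of $X$ locally lifts to a plot of some $X_i$. Then $\bigcup_i S^D(X_i) \to S^D(X)$ is a weak equivalence. In particular, if the family has two members, then $S^D(X)$ is the homotopy pushout of
\[
S^D(X_1) \longleftarrow S^D(X_1 \times_X X_2) \longrightarrow S^D(X_2).
\]
\end{prop}

By~\cite[Theorem~1.2]{P}, transfer along $S^D$ gives a cartesian model structure on sheaves on Euclidean spaces. The category $\Diff$ is a full subcategory of these sheaves which is closed under limits and function spaces. Applying the pushout-product axiom to $\{0,1\} \to \R$ and $\{0\} \to \R$ gives the next statement, which is needed only in Section~\ref{se:original}. We write $PX = C^\infty(\R,X)$.

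\begin{prop}\label{paths}
If $Y$ is $S^D$-fibrant, then $(\ev_0,\ev_1) : PY \to Y \times Y$ is an $S^D$-fibration. If $p : X \to Y$ is an $S^D$-fibration, then $(\ev_0,p_*) : PX \to X \times_Y PY$ is a trivial $S^D$-fibration.
\end{prop}

Finally, let $\sd : \sSet \rightleftarrows \sSet : \Ex$ be barycentric subdivision and its right adjoint. The functor $\Ex$ preserves Kan fibrations, and there is a natural weak equivalence $K \to \Ex K$; see~\cite[Section~III.4]{GJ}. We regard a simplicial complex $K$ as a simplicial set by ordering its vertices. Then $\sd K$ is the complex whose vertices are the simplices of $K$ and whose simplices are the non-empty finite chains under inclusion.

\section{The subdivided smooth singular simplicial set}\label{se:kan}

In this section we prove that $\Ex S^D(X)$ is always a Kan complex. The reason is that subdivision makes every subcomplex full, and the realization of a full subcomplex is a smooth neighborhood retract.

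\subsection{Realizations of simplicial complexes}

Let $K$ be a simplicial complex with vertex set $V$, and let $\R^{(V)}$ be the vector space with basis $\{e_v\}_{v \in V}$. For a simplex $\sigma$, write $\A^\sigma$ for the affine span of $\{e_v\}_{v \in \sigma}$. Since $|-|_D$ preserves colimits and $\A^\sigma \cap \A^\tau = \A^{\sigma \cap \tau}$, we have
\[
|K|_D = \bigcup_{\sigma \in K} \A^\sigma \subseteq \R^{(V)}
\]
as a set. Its plots are the maps that are locally smooth maps into a single $\A^\sigma$. This description does not involve the ordering of $V$.

A simplicial map induces a smooth map of realizations by affine extension. Two simplicial maps $f$ and $g$ are \dfn{contiguous} if $f(\sigma) \cup g(\sigma)$ is a simplex for each simplex $\sigma$. In that case their realizations are smoothly homotopic, by the straight-line homotopy.

A subcomplex $L \subseteq K$ is \dfn{full} if it contains each simplex of $K$ whose vertices all lie in $L$. For any subcomplex $L$, the subcomplex $\sd L$ is full in $\sd K$. By contrast, $\Lambda^n_k$ is not full in $\Delta^n$ when $n \geq 2$.

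For a non-empty full subcomplex $L$, define
\[
m(x) = \sum_{v \notin L} x_v, \qquad N = \{x \in |K|_D \mid m(x) < 1\}.
\]
The function $m$ is smooth and vanishes on $|L|_D$, so $N$ is a $D$-open neighborhood of $|L|_D$. For $x \in N$ and $t \in [0,1]$, put
\[
r(x) = \frac{1}{1-m(x)} \sum_{v \in L} x_v e_v, \qquad h_t(x) = (1-t)x + t\,r(x).
\]

\begin{lem}\label{nbhd}
The map $r : N \to |L|_D$ is a smooth retraction, and $h$ exhibits $|L|_D$ as a smooth deformation retract of $N$.
\end{lem}

\begin{proof}
Suppose that $\A^\sigma$ meets $N$. Then the set $\tau$ of vertices of $\sigma$ that lie in $L$ is non-empty, and it is a simplex of $L$ because $L$ is full. So $r$ restricts to a smooth map $\A^\sigma \cap N \to \A^\tau$. It follows that $r$ is smooth as a map to $|L|_D$. Since $m(h_t(x)) = (1-t)m(x) < 1$, the map $h$ restricts to a smooth map $(\A^\sigma \cap N) \times [0,1] \to \A^\sigma \cap N$, and so it is smooth as well. Both $r$ and $h_t$ fix the points of $|L|_D$.
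\end{proof}

\begin{lem}\label{extend}
Let $L$ be a non-empty full subcomplex of $K$, and let $f : |L|_D \to Y$ be smoothly homotopic to a constant map. Then $f$ has a smooth extension $|K|_D \to Y$ which agrees with $f \circ r$ on $\{m < 1/4\}$.
\end{lem}

\begin{proof}
Choose a smooth map $H : |L|_D \times \R \to Y$ with $H(x,t) = f(x)$ for $t \leq 1/4$ and $H(x,t) = y_0$ for $t \geq 1/2$. Define the extension to be $H(r(x),m(x))$ on $N$ and $y_0$ on $\{m > 1/2\}$. These two $D$-open sets cover $|K|_D$, and the formulas agree on their intersection.
\end{proof}

\subsection{The Kan condition}

The simplices of the horn $\Lambda^n_k$ are the non-empty subsets $\sigma$ of $[n] = \{0,\ldots,n\}$ such that $\sigma \cup \{k\} \neq [n]$.

\begin{lem}\label{contr}
For $n \geq 1$ and $0 \leq k \leq n$, the space $|\sd \Lambda^n_k|_D$ is smoothly contractible.
\end{lem}

\begin{proof}
For $1 \leq j \leq n+1$, let $f_j(\sigma) = \sigma \cup \{k\}$ if $\sigma$ has at least $j$ elements, and let $f_j(\sigma) = \sigma$ otherwise. Each $f_j$ preserves inclusions, so it is a simplicial self-map of $\sd \Lambda^n_k$, and $f_{n+1}$ is the identity.

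The maps $f_j$ and $f_{j+1}$ differ only on sets with exactly $j$ elements, and a chain contains at most one such set $\sigma$. Both maps send the smaller members of the chain to subsets of $\sigma$, and the larger members to supersets of $\sigma \cup \{k\}$. Hence $f_j$ and $f_{j+1}$ are contiguous. Every value of $f_1$ contains $k$, so $f_1$ is contiguous to the constant map at $\{k\}$.
\end{proof}

\begin{prop}\label{sdr}
For $n \geq 1$ and $0 \leq k \leq n$, the space $A = |\sd \Lambda^n_k|_D$ is a smooth deformation retract of $B = |\sd \Delta^n|_D$.
\end{prop}

\begin{proof}
By Lemmas~\ref{extend} and~\ref{contr}, the identity of $A$ extends to a smooth retraction $R : B \to A$ which agrees with $r$ on $\{m < 1/4\}$.

Let $b \in B$ be the vertex $[n]$. Adding $[n]$ to a chain gives a chain, so $c(x,s) = (1-s)x + sb$ defines a smooth map $B \times \R \to B$. Let $\mu : B \to [0,1]$ be a smooth function of $m$ which is $0$ where $m \leq 0$ and is $1$ where $m \geq 1/8$. Consider the three homotopies that send $(x,t)$ to
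\[
c(x,t\mu(x)), \qquad
\begin{cases} c(h_t(x),\mu(x)) & \text{if } m(x) < 1/4, \\ b & \text{if } m(x) > 1/8, \end{cases}
\qquad c(R(x),(1-t)\mu(x)).
\]
The two formulas for the second homotopy agree where both apply, so all three are smooth. They fix $A$, and each of the first two ends where the next one begins. Their concatenation joins $\id_B$ to $R$.
\end{proof}

We can now prove the first main result. As in~\cite{CW}, $\pi_n^s$ denotes the combinatorially defined homotopy groups of a Kan complex.

\begin{thm}\label{kan}
For every diffeological space $X$, the simplicial set $\Ex S^D(X)$ is a Kan complex. For each $x \in X$ and $n \geq 0$, there is a natural isomorphism $\pi_n^D(X,x) \cong \pi_n^s(\Ex S^D(X),x)$.
\end{thm}

\begin{proof}
By adjunction, a horn $\Lambda^n_k \to \Ex S^D(X)$ is a smooth map $|\sd \Lambda^n_k|_D \to X$, and a filler is an extension to $|\sd \Delta^n|_D$. Composing with the retraction of Proposition~\ref{sdr} gives one. Thus $S^D(X) \to \Ex S^D(X)$ is a natural fibrant replacement, and the second statement follows from Theorem~\ref{known}(1).
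\end{proof}

The functor $\Ex$ cannot be omitted, since $S^D([0,\infty))$ is not a Kan complex~\cite[Example~4.46]{CW}.

\section{A model structure on diffeological spaces}\label{se:model}

In this section we transfer the model structure of simplicial sets along $\Ex S^D$. We then show that it has the cofibrant objects and the fibrations that geometry calls for.

\subsection{The transferred model structure}

\begin{de}\label{def}
A smooth map $f$ is a \dfn{fibration} if $\Ex S^D(f)$ is a Kan fibration. It is a \dfn{cofibration} if it has the left lifting property with respect to the fibrations that are weak equivalences.
\end{de}

The affine simplices are not compact, so we handle colimits by means of smooth homotopy groups.

\begin{lem}\label{colim}
Let $X$ be the colimit of a transfinite sequence of embeddings $X_0 \to X_1 \to \cdots$ which is continuous at limit ordinals. Then $\colim \pi_0^D(X_\alpha) \to \pi_0^D(X)$ is a bijection, and so is $\colim \pi_n^D(X_\alpha,x) \to \pi_n^D(X,x)$ for each $n$ and each $x \in X$, the colimit being taken over the stages that contain $x$.
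\end{lem}

\begin{proof}
Embeddings are closed under transfinite composition~\cite[Proposition~2.1]{K1}, so each $X_\alpha \to X$ is an embedding. A smooth map from a manifold to $X$ locally takes values in a single stage, and so it sends each compact set into a single stage. Therefore every smooth map $S^n \to X$, and every stationary homotopy between such maps, factors smoothly through some $X_\alpha$. The same is true of points and stationary paths.
\end{proof}

\begin{thm}\label{model}
The weak equivalences of Definition~\ref{CWdef}, with the fibrations and cofibrations of Definition~\ref{def}, form a combinatorial model structure on $\Diff$. It is left and right proper, every object is fibrant, and
\[
|\sd -|_D : \sSet \rightleftarrows \Diff : \Ex S^D
\]
is a Quillen equivalence. The maps $|\sd \partial\Delta^n|_D \to |\sd \Delta^n|_D$ generate the cofibrations, and the maps $|\sd \Lambda^n_k|_D \to |\sd \Delta^n|_D$ generate the trivial cofibrations.
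\end{thm}

\begin{proof}
A map $f$ is a weak equivalence if and only if $\Ex S^D(f)$ is one, and $\Diff$ is locally presentable. So by Kan's transfer theorem~\cite[Theorem~11.3.2]{Hi}, the model structure exists and has the stated generators provided that every transfinite composite of pushouts of the maps $|\sd \Lambda^n_k|_D \to |\sd \Delta^n|_D$ is a weak equivalence. By Proposition~\ref{sdr}, each of these pushouts is the inclusion of a smooth deformation retract, and hence is both an embedding and a weak equivalence. The composite is then a weak equivalence by transfinite induction, using Lemma~\ref{colim} and Theorem~\ref{known}(1) at limit ordinals.

Every object is fibrant by Theorem~\ref{kan}, and this implies right properness~\cite[Corollary~13.1.3]{Hi}. The right derived functor of $\Ex S^D$ is isomorphic to the equivalence of Theorem~\ref{known}(2), so the adjoint pair is a Quillen equivalence~\cite[Proposition~1.3.13]{Ho}.

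It remains to prove left properness. Let $X \to Y$ be a weak equivalence. We first push it out along a single cell attachment $X \to X' = X \cup_A B$, where $A = |\sd \partial\Delta^n|_D$ and $B = |\sd \Delta^n|_D$. For $n=0$ this adds a disjoint point, so assume that $n \geq 1$. Let $m$ and $N$ be as in Lemma~\ref{nbhd}. Extend $m$ by zero to $X'$, and cover $X'$ by the $D$-open sets $X_1 = \{m < 1\}$ and $X_2 = \{m > 0\}$.

The description of the plots of a colimit shows that $X_1 = X \cup_A N$, and that $X_2$ and $X_1 \cap X_2$ are diffeomorphic to the corresponding subsets of $B$. By Lemma~\ref{nbhd}, $X$ is a smooth deformation retract of $X_1$. In particular, $X \to X'$ is an embedding. The same statements hold for $Y' = Y \cup_A B$. So the map $X' \to Y'$ restricts to a weak equivalence $X_1 \to Y_1$ and to diffeomorphisms $X_2 \to Y_2$ and $X_1 \cap X_2 \to Y_1 \cap Y_2$. By Proposition~\ref{union}, it is a weak equivalence.

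Lemma~\ref{colim} extends this conclusion to transfinite composites of cell attachments. Every cofibration with domain $X$ is a retract, under $X$, of such a composite.
\end{proof}

\subsection{Cofibrant diffeological spaces}

Each space $|\sd K|_D$ is cofibrant. In this subsection we show that every manifold is a smooth retract of such a space, and also of one of Kihara's polyhedra. Christensen and Wu used a retraction of a realization to show that $S^1$ is $S^D$-cofibrant~\cite[Proposition~4.23]{CW}, and Pavlov proved that all manifolds are $S^D$-cofibrant~\cite[Theorem~1.2]{P}. Proposition~\ref{bundle} below shows that cofibrancy implies $S^D$-cofibrancy.

A manifold is a smooth retract of a tubular neighborhood in a Euclidean space, so it is enough to treat an open set $U \subseteq \R^d$, with $d \geq 1$. We begin with some choices that serve for both proofs.

Choose a locally finite smooth partition of unity $\{\chi_i\}_{i \in I}$ on $U$ such that $\supp \chi_i$ lies in the interior of a closed Euclidean $d$-simplex $T_i$ whose diameter is less than its distance from $\R^d \setminus U$. Let $v_{i,0},\ldots,v_{i,d}$ be the vertices of $T_i$, and let $b_{i,0},\ldots,b_{i,d}$ be its barycentric coordinate functions. These are positive on the interior of $T_i$, and they satisfy
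\begin{equation}\label{bary}
\sum_a b_{i,a}(x) = 1, \qquad \sum_a b_{i,a}(x)\, v_{i,a} = x.
\end{equation}
Let $\cN$ be the simplicial complex of non-empty finite sets $\tau \subseteq I$ for which the $T_i$ with $i \in \tau$ have a common point. These $T_i$ lie in a ball about that point which is contained in $U$. Therefore
\begin{equation}\label{hull}
\text{the convex hull of } \textstyle\bigcup_{i \in \tau} T_i \text{ lies in } U, \text{ for each } \tau \in \cN.
\end{equation}

We use the standard refinement of the cover that is associated to a partition of unity, namely
\[
U_\tau = \{x \in U \mid \chi_i(x) > 0 \text{ and } \chi_i(x) > \chi_j(x) \text{ for all } i \in \tau,\ j \notin \tau\}, \qquad \tau \in \cN.
\]
These sets are open and cover $U$, and $U_\tau$ lies in the interior of $T_i$ for each $i \in \tau$. If $U_\tau$ meets $U_{\tau'}$, then one of $\tau$ and $\tau'$ contains the other. Choose a locally finite smooth partition of unity $\{\psi_\tau\}_{\tau \in \cN}$ with $\supp \psi_\tau \subseteq U_\tau$, and let
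\[
C(x) = \{\tau \in \cN \mid x \in \supp \psi_\tau\}.
\]
Then $C(x)$ is a non-empty finite chain, and $C(x') \subseteq C(x)$ for all $x'$ near $x$.

\begin{thm}\label{mfd}
Every smooth manifold is cofibrant.
\end{thm}

\begin{proof}
Order the set $Q = \cN \times \{0,\ldots,d\}$ by declaring that $(\tau,a) \leq (\tau',a')$ if $\tau \subsetneq \tau'$, or if $\tau = \tau'$ and $a \leq a'$. For $q \in Q$, the set $\langle q \rangle = \{q' \mid q' \leq q\}$ is finite. Let $K$ be the complex with vertex set $Q$ whose simplices are the non-empty subsets of the sets $\langle q \rangle$. We will show that $U$ is a smooth retract of $|\sd K|_D$.

Choose an element $i(\tau)$ of each $\tau \in \cN$. For $q = (\tau,a)$, put
\[
v_q = v_{i(\tau),a}, \qquad f_q = \psi_\tau \sqrt{b_{i(\tau),a}},
\]
where $f_q$ is extended by zero outside $U_\tau$. The functions $f_q$ are smooth and non-negative, and by~\eqref{bary},
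\begin{equation}\label{precision}
\sum_q f_q(x)^2 = \sum_\tau \psi_\tau(x)^2 > 0, \qquad \sum_q f_q(x)^2\, v_q = \Big(\sum_\tau \psi_\tau(x)^2\Big)\, x.
\end{equation}
Define $s : U \to |\sd K|_D$ by
\[
s(x) = \frac{\sum_q f_q(x)\, e_{\langle q \rangle}}{\sum_q f_q(x)}.
\]
Near $x$, only the indices $q$ in the chain $C(x) \times \{0,\ldots,d\}$ contribute. The corresponding sets $\langle q \rangle$ form a simplex of $\sd K$, so $s$ is well defined and smooth.

For each simplex $\rho$ of $K$, choose a maximal element $q(\rho)$ of $\rho$. Necessarily $q(\langle q' \rangle) = q'$. For $y \in |\sd K|_D$, put
\[
p(y) = \frac{\sum_\rho y_\rho^2\, v_{q(\rho)}}{\sum_\rho y_\rho^2}.
\]
This is a smooth map to $\R^d$. The vertices $\rho$ of a given simplex of $\sd K$ are all contained in one set $\langle (\tau,a) \rangle$, and then the points $v_{q(\rho)}$ all lie in $\bigcup_{i \in \tau} T_i$. So $p$ takes values in $U$, by~\eqref{hull}. Finally, $p \circ s = \id_U$ by~\eqref{precision}.
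\end{proof}

We now recall Kihara's simplices~\cite[Definition~1.2]{K1}. For a non-empty finite set $\tau$, the space $\Delta^\tau_\Kih$ is the convex hull of $\{e_i\}_{i \in \tau}$, with a diffeology defined recursively. If $\tau$ has at least two elements, then the plots are the maps that locally have the form
\begin{equation}\label{kihplot}
(1-t)\,e_j + t\,y,
\end{equation}
where $j \in \tau$, $t$ is a smooth function with values in $[0,1)$, and $y$ is a plot of $\Delta^{\tau \setminus \{j\}}_\Kih$. The coordinate functions on these simplices are smooth, affine maps between them are smooth, and each of them is smoothly contractible~\cite[Lemma~3.1, Proposition~5.1 and Remark~9.3]{K1}. For a simplicial complex $K$, the colimit $|K|_\Kih$ of its simplices is cofibrant in Kihara's model structure, because realization is a left Quillen functor~\cite[Theorem~1.5]{K2}.

\begin{lem}\label{split}
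Let $\lambda : V \to \Delta^\tau_\Kih$ be a plot, let $i \in \tau$, and let $\beta : V \to (0,1)$ be smooth. Replace the vertex $e_i$ by two vertices $e'$ and $e''$, and replace the term $\lambda_i e_i$ of $\lambda$ by $\lambda_i(\beta e' + (1-\beta) e'')$. The result is a plot of the larger Kihara simplex.
\end{lem}

\begin{proof}
We use induction on the size of $\tau$. If $\tau = \{i\}$, then the new map has the form~\eqref{kihplot}. Otherwise, we work locally and write $\lambda$ as in~\eqref{kihplot}. If $j \neq i$, we apply the inductive hypothesis to $y$. If $j = i$, then the new map is
\[
(1-t_1)\,e' + t_1\big((1-t_2)\,e'' + t_2\,y\big), \qquad t_1 = 1 - (1-t)\beta, \quad t_2 = t/t_1.
\]
Here $0 < t_1 < 1$, and $0 \leq t_2 < 1$ because $t_1 - t = (1-t)(1-\beta) > 0$. So it is a plot.
\end{proof}

\begin{thm}\label{mfdKih}
Every smooth manifold is cofibrant in Kihara's model structure.
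\end{thm}

\begin{proof}
We first construct smooth maps $\kappa_\tau : |\sd \tau|_D \to \Delta^\tau_\Kih$, for $\tau \in \cN$, which are compatible with the inclusions of faces. For a vertex there is only one choice. For a larger simplex $\tau$, the maps already constructed on the proper faces give a smooth map $|\sd \partial\tau|_D \to \Delta^\tau_\Kih$. The target is smoothly contractible, so Lemma~\ref{extend} provides an extension $\kappa_\tau$. Together these maps define $\kappa : |\sd \cN|_D \to |\cN|_\Kih$.

Put $\lambda(x) = \kappa\big(\sum_\tau \psi_\tau(x)\, e_\tau\big)$ for $x \in U$. If $\tau$ is the largest member of $C(x)$, then near $x$ the map $\lambda$ is a plot of $\Delta^\tau_\Kih$, and the functions $b_{i,a}$ with $i \in \tau$ are positive.

Let $K$ be the complex whose simplices are the non-empty subsets of the sets $\tau \times \{0,\ldots,d\}$, for $\tau \in \cN$. Define $s : U \to |K|_\Kih$ and $p : |K|_\Kih \to U$ by
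\[
s(x) = \sum_{i,a} \lambda_i(x)\, b_{i,a}(x)\, e_{(i,a)}, \qquad p(y) = \sum_{i,a} y_{(i,a)}\, v_{i,a}.
\]
Locally, $s$ is obtained from $\lambda$ by finitely many applications of Lemma~\ref{split}, with the ratios $\beta = b_{i,a}/(b_{i,a} + \cdots + b_{i,d})$ for $0 \leq a < d$. So $s$ is smooth. The map $p$ is smooth, and it takes values in $U$ by~\eqref{hull}. By~\eqref{bary}, $p \circ s = \id_U$.
\end{proof}

\subsection{Fibrations}

A smooth surjection is a \dfn{diffeological bundle} with fiber $F$ if its pullback along each plot is locally trivial with fiber $F$. Equivalently, its pullback along each plot with domain $\R^n$ is trivial~\cite[Proposition~3.16]{CW}. Such a bundle is an $S^D$-fibration when $F$ is $S^D$-fibrant~\cite[Proposition~4.28]{CW}. After subdivision, no hypothesis on $F$ is needed.

\begin{prop}\label{bundle}
Every $S^D$-fibration is a fibration, and hence every cofibration is an $S^D$-cofibration. Every diffeological bundle is a fibration.
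\end{prop}

\begin{proof}
The first sentence holds because $\Ex$ preserves Kan fibrations.

Let $E \to Y$ be a diffeological bundle with fiber $F$, and let $G$ be the diffeological group of diffeomorphisms of $F$. Let $T$ be the simplicial set whose $j$-simplices are the smooth maps $\sigma : \A^j \to Y$ together with a trivialization $\A^j \times F \cong \sigma^*E$. The simplicial group $S^D(G)$ acts freely on $T$ with quotient $S^D(Y)$, so $T \to S^D(Y)$ is a Kan fibration~\cite[Lemma~18.2]{M}.

We must solve a lifting problem of $\sd \Lambda^n_k \to \sd \Delta^n$ against $S^D(E) \to S^D(Y)$. The inclusion of a vertex into $\sd \Delta^n$ is a trivial cofibration, so the given map $\sd \Delta^n \to S^D(Y)$ lifts to $T$. This lift identifies the pullback of $S^D(E)$ to $\sd \Delta^n$ with $\sd \Delta^n \times S^D(F)$. The problem is then to extend a map $\sd \Lambda^n_k \to S^D(F)$ over $\sd \Delta^n$, which is possible by Theorem~\ref{kan}.
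\end{proof}

\section{Products and model structures}\label{se:cart}

A model structure on $\Diff$ is \dfn{cartesian} if, for any two of its cofibrations $A \to B$ and $A' \to B'$, the pushout-product
\[
(A \times B') \cup_{A \times A'} (B \times A') \longrightarrow B \times B'
\]
is a cofibration, which is trivial when one of the two given maps is. In this section we show that this is incompatible with the smooth weak equivalences. As in Pavlov's theorem, the obstruction is a pushout that fails to be a weak equivalence. Here we do not know the cofibrations in advance, so the pushout has to be built from an arbitrary interval.

We will use the following smooth functions on $\R$. They vanish for $t \leq 0$, and for $t > 0$ they are given by
\[
\theta(t) = \exp(-1/t), \qquad \phi_1(t) = \theta(t)\big(\sin(1/t) - \tfrac12\big), \qquad \phi_2(t) = \theta(t)\big({-\sin(1/t)} - \tfrac12\big).
\]
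At each $t > 0$, at least one of $\phi_1$ and $\phi_2$ is negative. On each interval $(0,\eps)$, both of them take both signs.

For a pointed diffeological space $(J,o)$, let $J \vee J$ be the pushout of $J \leftarrow \R^0 \to J$. It is a subset of $J \times J$, and its plots are those plots of $J \times J$ for which locally one of the two components is constant at $o$.

\begin{prop}\label{bad}
Let $(J,o)$ be a pointed diffeological space. Suppose that there are a smooth function $g : J \to \R$ and a smooth path from $o$ to a point at which $g$ is larger than $g(o)$. Then the map
\[
A = J \times J \times (J \vee J) \longrightarrow B = J \times J \times J \times J
\]
has a pushout $X \to Y$ which is not injective on $\pi_1^D$ at some basepoint.
\end{prop}

\begin{proof}
We will glue together two curves in $A$ that have a common endpoint in $B$, but oscillate too much to be continued to that endpoint in $A$.

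\emph{The pushout.}
Let $\gamma : \R \to J$ be a stationary path as in the hypothesis. The derivative of $g \circ \gamma$ is positive on some open interval. Reparametrizing that interval gives a smooth map $\alpha : \R \to J$ such that $g \circ \alpha$ is strictly increasing.

Next, translate the parameter of $\gamma$ so that $\inf\{t \mid \gamma(t) \neq o\} = 0$. Then $\gamma$ is constant at $o$ on $(-\infty,0)$, but not on any neighborhood of $0$. Put $w = (\gamma \circ \phi_1, \gamma \circ \phi_2) : \R \to J \times J$. Near each $t > 0$, one of the $\phi_i$ is negative, so $w$ restricts to a plot $(0,\infty) \to J \vee J$. On the other hand, each $\phi_i$ maps $(0,\eps)$ onto a neighborhood of $0$. Hence
\begin{equation}\label{wild}
\text{neither component of $w$ is identically $o$ on $(0,\eps)$, for any $\eps > 0$.}
\end{equation}

Define a smooth map $\ell : \R^2 \to B$ by
\[
\ell(s,t) = \big(\alpha(t),\, \alpha(s\,\theta(t)),\, w(t)\big).
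\]
It restricts to a smooth map $\R \times (0,\infty) \to A$, and it is independent of $s$ when $t \leq 0$. For $t > 0$, put $c_0(t) = \ell(0,t)$ and $c_1(t) = \ell(1,t)$. Since $\alpha$ is injective, all of these points are distinct. Let $X$ and $Y$ be the quotients of $A$ and $B$ obtained by identifying $c_0(t)$ with $c_1(t)$ for every $t > 0$. Then $X \to Y$ is the pushout of $A \to B$ along $A \to X$.

The path $\ell(-,1)$ becomes a loop $\omega$ in $X$. In $Y$, the map $\ell$ has the same values on the sides $s = 0$ and $s = 1$ of the unit square, and it is constant on the side $t = 0$. So $\omega$ becomes trivial in $\pi_1^D(Y)$. We will show that it is non-trivial in $\pi_1^D(X)$ by constructing a covering.

\emph{Comparing two lifts of a plot.}
Let $q, q' : V \to A$ be plots on an open ball which become equal in $X$. Write $q_1$ and $q_2$ for the first two components of $q$, and similarly for $q'$. The function
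\[
\delta = g \circ q_2 - g \circ q'_2 : V \to \R
\]
is smooth. At each $v \in V$ there are three possibilities:
\begin{itemize}
\item $q(v) = q'(v)$, and $\delta(v) = 0$;
\item $q(v) = c_1(t)$ and $q'(v) = c_0(t)$ for some $t > 0$, and $\delta(v) > 0$;
\item $q(v) = c_0(t)$ and $q'(v) = c_1(t)$ for some $t > 0$, and $\delta(v) < 0$.
\end{itemize}
We claim that the same possibility occurs at all points of $V$.

If not, then $\delta$ vanishes somewhere but not everywhere. So there is a line segment $v : [0,1] \to V$ with $\delta(v(0)) = 0$ and $\delta(v(u)) \neq 0$ for $u > 0$. For $u > 0$, the point $q(v(u))$ is $c_0(t(u))$ or $c_1(t(u))$ for a unique $t(u) > 0$, and
\[
g(q_1(v(u))) = g(\alpha(t(u))), \qquad |\delta(v(u))| = g(\alpha(\theta(t(u)))) - g(\alpha(0)).
\]
Since $g \circ \alpha$ is strictly increasing, the first equation shows that $t(u)$ is continuous, and the second shows that $t(u) \to 0$ as $u \to 0$. Thus, on every neighborhood of $v(0)$, the $(J \vee J)$-component of $q$ takes all of the values $w(t)$ for $t$ in some interval $(0,\eps)$. By~\eqref{wild}, this component is not a plot of $J \vee J$. This contradiction proves the claim.

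\emph{The covering.}
Give $\Z$ the discrete diffeology, and let $\hat X$ be the quotient of $A \times \Z$ obtained by identifying $(c_1(t),n)$ with $(c_0(t),n+1)$ for all $t > 0$ and $n \in \Z$. For $q$ and $q'$ as above, we have
\begin{equation}\label{shift}
[q(v),\, n] = [q'(v),\, n + \sign \delta(v)] \quad \text{in } \hat X,
\end{equation}
and $\sign \delta$ is constant by the claim.

Let $p : U \to X$ be a plot that lifts to a plot $\tilde p$ of $A$. Locally, every plot of $X$ is of this kind. The map $U \times \Z \to p^*\hat X$ sending $(u,n)$ to $(u,[\tilde p(u),n])$ is a smooth bijection. A plot of $p^*\hat X$ locally has the form $(f,[q,n])$, where $f : V \to U$ is smooth, $q$ is a plot of $A$ and $n$ is constant. Applying~\eqref{shift} with $q' = \tilde p \circ f$ shows that the inverse bijection is smooth. Hence $\hat X \to X$ is a diffeological bundle with fiber $\Z$.

The path $[\ell(-,1),0]$ lifts $\omega$. It begins at $[c_0(1),0]$ and ends at the different point $[c_1(1),0] = [c_0(1),1]$. If $\omega$ had a smooth null-homotopy $\R^2 \to X$ relative to its endpoints, then the pullback of $\hat X$ along this homotopy would be trivial, and every lift of $\omega$ would be closed. So $\omega$ is non-trivial in $\pi_1^D(X)$.
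\end{proof}

In the next theorem and its proof, the model category terms refer to the structure in the hypothesis.

\begin{thm}\label{nocart}
Suppose that $\Diff$ is given a model structure such that
\begin{enumerate}
\item the map $\R \to \R^0$ is a weak equivalence, and
\item every weak equivalence is bijective on $\pi_0^D$, and injective on $\pi_1^D$ at every basepoint.
\end{enumerate}
Then this model structure is not cartesian. In particular, $\Diff$ has no cartesian model structure whose class of weak equivalences is $\cW$.
\end{thm}

\begin{proof}
A cofibrant replacement of $\R^0$ is non-empty by~(2), and so it has $\R^0$ as a retract. Hence $\R^0$ is cofibrant, and all trivial fibrations are surjective.

Factor the inclusion of $0$ into $\R$ as a cofibration $j : \R^0 \to J$ followed by a trivial fibration $g : J \to \R$, and let $o$ be the image of $j$. Then $J$ is cofibrant, and $j$ is a trivial cofibration by~(1) and the two-out-of-three property. The map $g$ is surjective, and $J$ is smoothly path connected by~(2). So $(J,o)$ satisfies the hypothesis of Proposition~\ref{bad}.

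Assume that the model structure is cartesian. Then $J \times J$ is cofibrant, and the pushout-product $J \vee J \to J \times J$ of $j$ with itself is a trivial cofibration. Its pushout-product with $\emptyset \to J \times J$ is the map $A \to B$ of Proposition~\ref{bad}. So every pushout of $A \to B$ is a weak equivalence. By that proposition, this contradicts~(2).

The class $\cW$ satisfies~(1), and it satisfies~(2) by Theorem~\ref{known}(1).
\end{proof}

\begin{rem}
The theorem applies to the model structure of Theorem~\ref{model} and to those of~\cite{K1} and~\cite{HS}. It also rules out a cartesian model structure whose weak equivalences are the smooth homotopy equivalences, or the maps that are bijective on $\pi_i^D$ for $i \leq n$, where $n \geq 1$ is fixed. It does not rule out the weaker property that $A \times -$ is a left Quillen functor for each cofibrant $A$. We do not know whether the structure of Theorem~\ref{model} has that property.
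\end{rem}

\section{The homotopy theory without subdivision}\label{se:original}

In this section we return to the classes of Definition~\ref{CWdef}, and test the model category axioms separately on the fibrant and on the cofibrant objects.

\subsection{$S^D$-fibrant diffeological spaces}

Let $\cF$ be the full subcategory of $S^D$-fibrant spaces. These are the spaces to which~\cite[Theorem~4.11]{CW} applies. The next theorem extends that comparison from homotopy groups to homotopy categories. Its third part does not follow from Theorem~\ref{known}(2) by fibrant replacement, because such replacements need not exist (Theorem~\ref{cofibrant}). The first two parts are an application of Quillen's path object argument~\cite[Section~II.4]{Q}.

\begin{thm}\label{fibrant}\
\begin{enumerate}
\item Every map in $\cF$ factors in $\cF$ as an $S^D$-cofibration followed by an $S^D$-fibration, and either factor can be chosen to be trivial.
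\item An $S^D$-cofibration in $\cF$ has the left lifting property with respect to an $S^D$-fibration in $\cF$ if either of them is trivial.
\item The functor $S^D$ induces an equivalence $\cF[\cW^{-1}] \to \Ho(\sSet)$.
\end{enumerate}
\end{thm}

For the third part we need fibrant models of simplicial complexes.

\begin{lem}\label{thick}
For each simplicial complex $K$, there is a smooth homotopy equivalence $z : |K|_D \to O_K$ with $O_K$ in $\cF$.
\end{lem}

\begin{proof}
Let $V$ be the vertex set of $K$. Give $\R^{(V)}$ the fine diffeology, whose plots are locally smooth maps into finite-dimensional subspaces. For $x \in \R^{(V)}$, let $\sigma(x) = \{v \mid x_v \geq 1/2\}$, and put
\[
O_K = \{x \in \R^{(V)} \mid \sigma(x) \in K \text{ and } x_v > 1 \text{ for some } v\}.
\]
Along a plot, the set $\sigma(x)$ can locally only shrink, so $O_K$ is $D$-open. Diffeological groups are $S^D$-fibrant, and so are their $D$-open subsets~\cite[Proposition~4.30 and Theorem~4.40]{CW}. Hence $O_K$ is in $\cF$.

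With $\theta$ as in Section~\ref{se:cart}, define smooth maps $u : O_K \to |K|_D$ and $z : |K|_D \to O_K$ by
\[
u(x)_v = \frac{\theta(x_v - 1/2)}{\sum_{v'} \theta(x_{v'} - 1/2)}, \qquad z(y)_v = 2y_v^2\, \frac{\sum_{v'} y_{v'}^2}{\sum_{v'} y_{v'}^4}.
\]
The point $z(y)$ does lie in $O_K$, since it has the same support as $y$ and its largest coordinate is at least $2$. The composite $u \circ z$ preserves each $\A^\sigma$, so it is homotopic to the identity along straight lines. For $x \in O_K$, the point $z(u(x))$ is supported in $\sigma(x)$, and its coordinate is at least $2$ at a vertex where $x$ is largest. So the segment from $x$ to $z(u(x))$ stays in $O_K$, and $z \circ u$ is also homotopic to the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fibrant}]
(1) Every smooth map factors as an $S^D$-cofibration followed by a trivial $S^D$-fibration~\cite[Proposition~4.17]{CW}. If the target is in $\cF$, then so is the middle space. For the other factorization, first factor $X \to Y$ as $X \to X \times_Y PY \to Y$, using constant paths and $\ev_1$. The first map is a smooth homotopy equivalence. The second is a pullback of $PY \to Y \times Y$ followed by the projection $X \times Y \to Y$, so it is an $S^D$-fibration by Proposition~\ref{paths}. Now apply the earlier factorization to the first map.

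(2) One case is the definition of an $S^D$-cofibration. For the other, let $i : A \to B$ be a trivial $S^D$-cofibration in $\cF$. Then $A \times_B PB \to B$ is a trivial $S^D$-fibration. Lifting $i$ against it gives a retraction $\rho : B \to A$ and a homotopy $H : B \to PB$ from $i \circ \rho$ to $\id_B$ which is constant on $A$. Suppose that $p : X \to Y$ is an $S^D$-fibration, and that $f : A \to X$ and $g : B \to Y$ satisfy $p \circ f = g \circ i$. By Proposition~\ref{paths}, the map $(f \circ \rho,\, g_* \circ H) : B \to X \times_Y PY$ has a lift to $PX$ which on $A$ is given by the constant paths at $f$. Evaluating this lift at $1$ solves the lifting problem.

(3) Let $K$ be a simplicial complex. The unit $\eta : K \to S^D(|K|_D)$ factors through $\bigcup_\sigma S^D(\A^\sigma)$. Each $\Delta^\sigma \to S^D(\A^\sigma)$ is a map between weakly contractible simplicial sets. So $K \to \bigcup_\sigma S^D(\A^\sigma)$ is a weak equivalence, by the gluing lemma and induction on the number of simplices when $K$ is finite, and by passing to filtered colimits in general. By Proposition~\ref{union}, $\eta$ is a weak equivalence. Hence so is $S^D(z) \circ \eta : K \to S^D(O_K)$.

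For $Y$ in $\cF$, Proposition~\ref{paths} shows that $S^D(PY)$ is a path object for the Kan complex $S^D(Y)$. Thus the adjunction identifies smooth homotopy of maps $|K|_D \to Y$ with homotopy of maps $K \to S^D(Y)$. With Lemma~\ref{thick}, we obtain natural bijections of sets of homotopy classes
\begin{equation}\label{classes}
[O_K,Y] \cong [|K|_D,Y] \cong [K,S^D(Y)].
\end{equation}
In particular, $[O_K,-]$ inverts weak equivalences, and so it is a functor on $\cF[\cW^{-1}]$.

Smoothly homotopic maps become equal in $\cF[\cW^{-1}]$, since $X \times \R \to X$ is a weak equivalence in $\cF$ for each $X$ in $\cF$. So there is a natural map $[O_K,Y] \to \cF[\cW^{-1}](O_K,Y)$. By the Yoneda lemma it is a bijection, with inverse $\varphi \mapsto \varphi_*[\id]$. Comparing with~\eqref{classes}, we see that the functor $\cF[\cW^{-1}] \to \Ho(\sSet)$ is bijective on maps out of $O_K$.

Every simplicial set is weakly equivalent to a simplicial complex, so the functor is essentially surjective. For the same reason, each $Y$ in $\cF$ admits a weak equivalence $K \to S^D(Y)$. Under~\eqref{classes}, it corresponds to a weak equivalence $O_K \to Y$. Hence the functor is fully faithful.
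\end{proof}

\subsection{$S^D$-cofibrant diffeological spaces}

When a transfer fails, it often still produces a left semi-model structure, in which the factorization into a trivial cofibration and a fibration is required only for maps with cofibrant domain. We finish by strengthening~\cite[Theorem~1.1]{P} to show that this does not happen here.

Following~\cite{CW}, let $\Lambda^n$ be the union of the coordinate hyperplanes of $\R^n$, with plots the smooth maps for which locally one coordinate vanishes identically. It is smoothly contractible and $S^D$-cofibrant, and $\Lambda^n \to \R^n$ is the diffeological realization of a horn inclusion.

\begin{thm}\label{cofibrant}
There is a pushout $\Lambda^4 \to W$ of $\Lambda^3 \to \R^3$ such that $H_2(S^D(W);\Z) \neq 0$. Both $\Lambda^4$ and $W$ are $S^D$-cofibrant. The map $\Lambda^4 \to W$ does not factor as a weak equivalence followed by an $S^D$-fibration, and $W$ admits no weak equivalence to an $S^D$-fibrant space.
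\end{thm}

\begin{proof}
Using the functions of Section~\ref{se:cart}, put $a_i = \theta \circ \phi_i$ for $i = 1,2$. Then $a_1 a_2 = 0$, but neither function vanishes identically on any interval $(0,\eps)$. Define
\[
c(t) = (a_1(t),a_2(t),t), \qquad h(x) = (x_1 - a_1(x_3))^2 + (x_2 - a_2(x_3))^2.
\]
The zero set of $h : \R^3 \to \R$ is the image of $c$, and it is contained in the set $\Lambda^3$. Let $W$ be the pushout of $\Lambda^3 \to \R^3$ along the smooth injection $\Lambda^3 \to \Lambda^4$ given by $x \mapsto (x,h(x))$.

The maps $\Lambda^4 \to W$ and $\R^3 \to W$ satisfy the hypothesis of Proposition~\ref{union}. Their pullback $F$ has the same underlying set as $\Lambda^3$. Its plots are the smooth maps $q$ to $\R^3$ for which locally one of $q_1$, $q_2$, $q_3$ and $h \circ q$ vanishes identically. In the last case, $q = c \circ q_3$. So the maps $\Lambda^3 \to F$ and $c : \R \to F$ also satisfy the hypothesis of Proposition~\ref{union}. Their pullback $G$ is the set $\R$, with plots the smooth functions $f$ for which locally one of $a_1 \circ f$, $a_2 \circ f$ and $f$ vanishes identically.

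No path $f$ in $G$ has $f(0) = 0$ and $f(1) = 1$. Indeed, such a path would map each neighborhood of its last zero in $[0,1]$ onto a set containing some $(0,\eps)$, and none of the three functions could vanish identically on that neighborhood. Since $\Lambda^3$, $\Lambda^4$, $\R$ and $\R^3$ are smoothly contractible, two Mayer--Vietoris sequences give
\[
H_2(S^D(W)) \cong H_1(S^D(F)) \cong \tilde H_0(S^D(G)) \neq 0.
\]

The map $\Lambda^4 \to W$ has the left lifting property with respect to all $S^D$-fibrations. In particular, $W$ is $S^D$-cofibrant. If the map factored as a weak equivalence $\Lambda^4 \to Z$ followed by an $S^D$-fibration, then $W$ would be a retract of the weakly contractible space $Z$, which is impossible.

Finally, let $f : W \to Y$ be smooth, with $Y$ in $\cF$. The restriction of $f$ to $\Lambda^4$ is smoothly homotopic to a constant map. Lifting against $PY \to Y \times Y$ extends this to a smooth homotopy from $f$ to a constant map. So $f$ is not a weak equivalence.
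\end{proof}

\end{document}
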